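# A short proof of the phase transition in the multivariate Deffuant model on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirscher proved that the Deffuant model on $\mathbb Z$ with i.i.d. opinions in $\mathbb R^k$ has critical confidence bound $\max\{R,h\}$, where $R$ is the radius of the initial law and $h$ is its largest gap. We give a short, self-contained proof that covers the Euclidean and the general-metric versions together, under slightly weaker hypotheses. The main tool is an explicit norm on sequences that no averaging step can increase. It shows that distant initial opinions have little influence, uniformly over all times and all sequences of updates.

## 1. The theorem

Fix $\mu\in(0,\frac12]$, $\theta>0$, a probability measure $\nu$ on $\mathbb R^k$ and a metric $\rho$ on $\mathbb R^k$. An *averaging step* at an edge of $\mathbb Z$ replaces the values $x,y$ at its endpoints by $x+\mu(y-x)$ and $y+\mu(x-y)$.

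In the Deffuant model [2], the initial opinions $\eta_0(v)$, $v\in\mathbb Z$, are i.i.d. with law $\nu$. Each edge carries an independent rate-one Poisson clock. A ring of the clock is *successful* if the two current opinions are at $\rho$-distance at most $\theta$. At a successful ring an averaging step is made, and otherwise nothing happens. We write $\eta_t(v)$ for the opinion at $v$ at time $t$.

Let $|\cdot|$ be the Euclidean norm and $B(x,r)$ the open Euclidean ball. We assume:

* **(A1)** $\rho$-balls are convex. Equivalently, $\rho(x,\lambda y+(1-\lambda)z)\le\max\{\rho(x,y),\rho(x,z)\}$ for $\lambda\in[0,1]$.
* **(A2)** $\rho(x_n,x)\to0$ whenever $|x_n-x|\to0$.
* **(A3)** $\int|x|^p\,d\nu<\infty$ for some $p\in(1,2)$.

Such a metric induces the Euclidean topology (see Section 2), so topological terms are unambiguous. Let $m$ be the mean of $\nu$. The *radius* of $\nu$ is
$$R=\inf\{r>0:\ \nu\{x:\rho(m,x)\le r\}=1\}.$$

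For $\tau>0$, a *$\tau$-block* consists of starting values $x_1,\dots,x_n\in\operatorname{supp}\nu$ on a finite path, together with a finite list of averaging steps on that path. Each step must be made between two current values at $\rho$-distance at most $\tau$. Blocks are the "finite configurations" of [8] with their ineffective updates deleted.

Let $D_\tau$ be the set of $x\in\mathbb R^k$ such that, for every $r>0$, some $\tau$-block has all its final values in $B(x,r)$. The *largest gap* of $\nu$ is
$$h=\inf\{\tau>0:\ D_\tau\text{ is connected}\}.$$
We allow $R$ and $h$ to be infinite.

**Theorem.** *Assume (A1)–(A3).*

1. *If $\theta>\max\{R,h\}$, then almost surely $\eta_t(v)\to m$ for every $v$ (strong consensus).*
2. *If $\theta<\max\{R,h\}$, then almost surely there are infinitely many $v$ such that $\rho(\eta_t(v),\eta_t(v+1))>\theta$ for all $t\ge0$ (no consensus).*

### Previous results

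Lanchier [10] proved that the critical value is $\frac12$ when $\nu$ is uniform on $[0,1]$. Häggström [5] gave a simpler proof and obtained strong consensus. Häggström and Hirscher [6], and independently Shang [11], treated general laws on $\mathbb R$.

The formula $\max\{R,h\}$ in $\mathbb R^k$ is due to Hirscher. He proved it for bounded $\nu$ and the Euclidean metric [8, Theorem 3.9]. He then extended it [8, Theorem 4.6] to laws with finite second moment and $R<\infty$, and to metrics that satisfy (A1) and $\rho(x,y)\le c|x-y|$ for small $|x-y|$. The theorem above contains both results. The only earlier proof of them known to us is Hirscher's, which builds on [5] and [6].

### What is new

The contribution is the proof, which makes the following replacements.

| Ingredient of the proof in [8] | Here |
|---|---|
| The dual "sharing a drink" process, its unimodality, and the $6\varepsilon$ estimate at flat points, imported from [5] | One concavity computation (Lemma 1) |
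| The "concur or become blocked" dichotomy from [5], proved using expected energy in the infinite system | Pathwise convergence for a single unit mass (Lemma 2) |
| A law of large numbers at positive times, and a coupling that creates flat points | An intersection of three independent events (Section 5.1) |
| Angle estimates for polygonal paths in $D_\tau$ | Minimising a sum of squares (Lemma 3) |
| Analysis of the jumps of $\tau\mapsto D_\tau$ and of the support of $\eta_t$ | Not needed |

As by-products, a moment of any order $p>1$ replaces the second moment, and continuity of $\rho$ replaces the local Lipschitz bound.

The probabilistic results we quote are the ergodicity of i.i.d. sequences, the strong law of large numbers, and its Marcinkiewicz–Zygmund form [3, Section 2.5]:

> If $X_1,X_2,\dots$ are i.i.d. and centred, with $\mathbb E|X_1|^p<\infty$ and $1<p<2$, then $n^{-1/p}(X_1+\dots+X_n)\to0$ almost surely.

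No result about the Deffuant model is assumed. Borrowed ideas are credited where they are used.

## 2. Preliminaries

**Topology.** By (A2) and the triangle inequality, $\rho$ is jointly continuous in the Euclidean topology. Hence $c=\min\{\rho(x,z):|z-x|=r\}$ is positive for $r>0$. The convex set $\{z:\rho(x,z)<c\}$ contains $x$ and misses this sphere, so it lies in $B(x,r)$. Thus the two topologies agree.

**Construction.** Almost surely, all initial opinions lie in $\operatorname{supp}\nu$, no two rings are simultaneous, and each clock rings infinitely often, but finitely often in bounded time. Also, for every $t$ there are edges arbitrarily far to the left and right that are silent during $[0,t]$. We work on this event.

Up to time $t$, the line splits into finite intervals, each undergoing finitely many steps. This defines the process and justifies induction over steps. The process is a shift-equivariant function of an i.i.d. sequence, so it is ergodic under shifts.

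**Linearity.** Fix a realisation. For any sequence $\xi$ on $\mathbb Z$, scalar or vector valued, let $L_t\xi$ be the result of applying to $\xi$ the averaging steps that $\eta$ makes during $[0,t]$. Then $L_t$ is linear, it fixes constant sequences, and $\eta_t=L_t\eta_0$. This viewpoint comes from [5]. The map $L_t$ depends on $\eta_0$, but our estimates for it hold for every realisation.

**Two identities.** A step between values $x$ and $y$ preserves their sum and lowers $|x|^2+|y|^2$ by
$$2\mu(1-\mu)|x-y|^2. \tag{1}$$

For integers $a\le b$, write $\xi(a,b]=\sum_{a<v\le b}\xi(v)$. If $a<b$ and one step turns $\xi$ into $\xi'$, then
$$
\xi'(a,b]=\begin{cases}
\mu\,\xi(a-1,b]+(1-2\mu)\,\xi(a,b]+\mu\,\xi(a+1,b]&\text{for a step at }\{a,a+1\},\\
\mu\,\xi(a,b-1]+(1-2\mu)\,\xi(a,b]+\mu\,\xi(a,b+1]&\text{for a step at }\{b,b+1\},\\
\xi(a,b]&\text{otherwise.}
\end{cases}\tag{2}
$$
These are convex combinations because $\mu\le\frac12$.

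## 3. A norm that averaging cannot increase

Put $\alpha=1/p\in(\frac12,1)$. For real $a\le b$ let
$$f(a,b)=(a^2+b^2)^{\alpha/2}+\frac{2}{1-\alpha}\,(b-a)^\alpha ,$$
and for a sequence $\xi$ let
$$\|\xi\|=\sup_{a,b\in\mathbb Z,\ a<b}\frac{|\xi(a,b]|}{f(a,b)}\in[0,\infty].$$
The first term of $f$ discounts intervals far from the origin. The second makes $f$ concave in each variable.

Let $I_N=\{-N+1,\dots,N\}$, and split the centred initial opinions into a near part and a far part:
$$\eta_0-m=Y_N+Z_N,\qquad Y_N=(\eta_0-m)\mathbf 1_{I_N}.$$

**Lemma 1.** *We have $\|L_t\xi\|\le\|\xi\|$ for all $\xi$ and $t$. In particular,*
$$\sup_{t\ge0}|L_tZ_N(v)|\le f(v-1,v)\,\|Z_N\|. \tag{3}$$
*Moreover, $\|Z_N\|\to0$ almost surely as $N\to\infty$.*

*Proof.* Let $a<b$ and $r=\sqrt{a^2+b^2}$. Since $b-a\le\sqrt2\,r$, we have $(b-a)^{\alpha-2}\ge\frac12r^{\alpha-2}$. Therefore
$$\partial_a^2f=\alpha r^{\alpha-2}-\alpha(2-\alpha)a^2r^{\alpha-4}-2\alpha(b-a)^{\alpha-2}\le0,$$
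and likewise $\partial_b^2f\le0$. By continuity, $f$ is concave in each variable on $\{a\le b\}$. By (2), the family of inequalities
$$|\xi(a,b]|\le Cf(a,b)\qquad(a\le b)$$
is thus preserved by every step. This proves the first assertion, and (3) follows by taking $(a,b)=(v-1,v)$.

Define $S$ on $\mathbb Z$ by $S(0)=0$ and $S(n)-S(n-1)=\eta_0(n)-m$. By the Marcinkiewicz–Zygmund law,
$$\varepsilon_N:=\sup_{|n|\ge N}\frac{|S(n)|}{|n|^\alpha}\longrightarrow0\quad\text{almost surely.}$$
The corresponding partial sum $S_N(n)$ of $Z_N$ equals $0$ for $|n|\le N$, equals $S(n)-S(N)$ for $n>N$, and equals $S(n)-S(-N)$ for $n<-N$. So $|S_N(n)|\le2\varepsilon_N|n|^\alpha$, and
$$|Z_N(a,b]|=|S_N(b)-S_N(a)|\le2\varepsilon_N(|a|^\alpha+|b|^\alpha)\le4\varepsilon_Nf(a,b).\qquad\square$$

This argument is a discrete analogue of the two-point maximum principle for parabolic equations (see [1]). A related induction, on subset sums of a single unit mass, is due to Gollin et al. and is presented in [4, Theorem 2.1]. The norm above also captures cancellation among signed values, which is what we need.

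**Lemma 2.** *For every $\theta>0$, almost surely all the limits $\ell(v)=\lim_{t\to\infty}\eta_t(v)$ exist, and*
$$\rho(\ell(v),\ell(v+1))<\theta\quad\Longrightarrow\quad\ell(v)=\ell(v+1). \tag{4}$$

*Proof.* First consider a unit mass, $\xi_t=L_t\mathbf 1_{\{u\}}$. This sequence is nonnegative, has finite support and has sum $1$. As in the work of Hendrickx and Tsitsiklis on finite systems [7], we follow its ordered values.

Let $s_j(t)$ be the sum of the $j$ largest values of $\xi_t$, with $s_0=0$. A step replaces $\xi$ by $(1-\mu)\xi+\mu\,\xi\circ\sigma$ for a transposition $\sigma$, so $s_j$ is nonincreasing. Hence the $j$-th largest value $s_j(t)-s_{j-1}(t)$ has a limit $c_j$. A value of size at least $\varepsilon$ has rank at most $1/\varepsilon$. So every limit point of $\xi_t(v)$ as $t\to\infty$ belongs to the countable set $\{0,c_1,c_2,\dots\}$.

By (1), the squares of the jumps of $t\mapsto\xi_t(v)$ have a finite sum. The jumps therefore tend to zero, and the limit points form an interval. A nonempty countable interval is a point, so $\xi_t(v)$ converges.

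By linearity, $L_tY_N(v)$ converges as $t\to\infty$, for each $N$. By Lemma 1,
$$\sup_{t\ge 0}|\eta_t(v)-m-L_tY_N(v)|\longrightarrow0\qquad(N\to\infty).$$
Hence $\eta_t(v)$ converges too.

If $\rho(\ell(v),\ell(v+1))<\theta$, then all sufficiently late rings at $\{v,v+1\}$ are successful. The jumps they cause at $v$ tend to $\mu(\ell(v+1)-\ell(v))$. This must be zero because $\eta_t(v)$ converges. $\square$

## 4. The sets $D_\tau$

Directly from its definition, $D_\tau$ is closed and
$$\operatorname{supp}\nu\subseteq D_\tau\subseteq\overline{\operatorname{conv}}(\operatorname{supp}\nu). \tag{5}$$

**Lemma 3.** *The connected components of $D_\tau$ are closed and convex. Points in different components are at $\rho$-distance at least $\tau$.*

The statement and the concatenation in Step 1 come from [8]. Step 2 is a case of the Tietze–Nakajima theorem (see [9]), which we prove by midpoint shortening in the manner of Birkhoff.

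*Proof.* **Step 1: if $x,y\in D_\tau$ and $\rho(x,y)<\tau$, then the segment $[x,y]$ lies in $D_\tau$.**

Let $r>0$ be so small that $B(x,r)\cup B(y,r)$ has $\rho$-diameter at most $\tau$. By (A1), applied in each argument of $\rho$, the same holds for its convex hull.

Take blocks that end in $B(x,r)$ and in $B(y,r)$, with $n$ and $n'$ sites respectively. Put $n'$ copies of the first and $n$ copies of the second side by side, and run them. The average of the resulting values lies in $B(\frac{x+y}2,r)$, and every further step is allowed.

Now repeatedly make a step at an edge with the largest Euclidean difference. By (1), this difference tends to $0$. The average is preserved, so after finitely many steps all values lie in $B(\frac{x+y}2,r)$. Thus $\frac{x+y}2\in D_\tau$.

By (A1), the midpoint is at $\rho$-distance less than $\tau$ from both $x$ and $y$, so we can keep bisecting. Since $D_\tau$ is closed, it contains $[x,y]$.

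**Step 2: convexity.** Call two points of $D_\tau$ equivalent if a finite chain in $D_\tau$ joins them, with consecutive $\rho$-distances less than $\tau$. The classes are at distance at least $\tau$ from each other, so they are open and closed in $D_\tau$. It remains to show that they are convex, since they are then the components.

Let $x,y$ be equivalent. By Step 1, a polygonal path in $D_\tau$ joins them. Choose a closed Euclidean ball $Q$ containing this path. By uniform continuity, choose $\delta>0$ such that $\rho(z,z')<\tau$ whenever $z,z'\in Q$ and $|z-z'|\le2\delta$. For a sufficiently large fixed $n$, the set of sequences
$$x=z_0,z_1,\dots,z_n=y\quad\text{in }D_\tau\cap Q,\qquad |z_i-z_{i-1}|\le\delta,$$
is nonempty and compact. Take one that minimises $\sum_i|z_i-z_{i-1}|^2$.

By Step 1, replacing an interior point $z_i$ by $\frac12(z_{i-1}+z_{i+1})$ gives another such sequence. This strictly lowers the sum unless $z_i$ is already that midpoint. So the $z_i$ are equally spaced along $[x,y]$. Step 1, applied to consecutive points, shows that $[x,y]$ lies in the class of $x$. $\square$

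## 5. Proof of the theorem

We keep the three cases of [8]. We also keep three of its ideas, which go back in part to [5, 6, 10]: planting blocks near the origin, spreading agreement from a site near $m$, and isolating an extreme opinion by a half-space.

### 5.1. Consensus for $\theta>\max\{R,h\}$

Choose $\tau<\theta$ such that $D_\tau$ is connected. By Lemma 3 and (5), $D_\tau$ is a closed convex set containing $\operatorname{supp}\nu$. Hence $m\in D_\tau$.

Fix $\varepsilon>0$, and take a $\tau$-block that ends in $B(m,\varepsilon)$. By Lemma 1, we can choose a multiple $N$ of its number of sites such that
$$E_1=\{f(-1,0)\,\|Z_N\|<\varepsilon\}$$
has positive probability. Fill $I_N$ with copies of the block and concatenate their lists of steps.

Every listed step is made at distance at most $\tau<\theta$, and all intermediate values depend continuously on the starting values. So the vector of starting values has a neighbourhood $U$ from which all listed steps succeed at threshold $\theta$ and all final values lie in $B(m,\varepsilon)$. Define
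$$E_2=\{(\eta_0(v))_{v\in I_N}\in U\},$$
$$E_3=\{\text{during }[0,1],\text{ the rings on edges meeting }I_N\text{ are exactly those listed, in order}\}.$$

The event $E_2$ has positive probability because the starting values lie in $\operatorname{supp}\nu$. So does $E_3$, which prescribes a finite ring pattern on finitely many edges. The events $E_1,E_2,E_3$ depend respectively on the initial opinions outside $I_N$, the initial opinions inside $I_N$, and the clocks. They are therefore independent, and they occur together with positive probability.

Suppose they do. The two edges leaving $I_N$ are silent during $[0,1]$, so $L_1Y_N$ equals $\eta_1-m$ on $I_N$ and vanishes elsewhere. Thus $|L_1Y_N(v)|\le\varepsilon$ for all $v$, and later steps preserve this bound. By (3),
$$|\eta_t(0)-m|\le|L_tY_N(0)|+|L_tZ_N(0)|\le2\varepsilon\qquad\text{for all }t\ge1.$$
Since $\varepsilon$ was arbitrary, (A2) gives
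$$\mathbb P\big(\rho(\ell(0),m)<\delta\big)>0\qquad\text{for every }\delta>0. \tag{6}$$

All opinions, and hence all limits, lie in the closed convex set $\{x:\rho(m,x)\le R\}$. Let $0<\delta<\theta-R$. On the event in (6) we have $\rho(\ell(0),\ell(v))<\theta$ for every $v$. Applying (4) successively outwards from $0$ gives $\ell(v)=\ell(0)$ for every $v$.

The shift-invariant event $\{\rho(\ell(v),m)<\delta\text{ for all }v\}$ therefore has positive probability, and hence probability one. Letting $\delta\downarrow0$ along a sequence proves part 1.

### 5.2. No consensus for $\theta<h$

Choose $\tau\in(\theta,h)$, so that $D_\tau$ is disconnected. If one component contained $\operatorname{supp}\nu$, it would contain all of $D_\tau$, by Lemma 3 and (5). So two different components $C,C'$ meet $\operatorname{supp}\nu$. They meet it in relatively open sets, so $\nu(C)>0$ and $\nu(C')>0$.

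Components are more than $\theta$ apart, so a successful ring involves two opinions in the same component. By convexity, both remain in it. Thus each site keeps its opinion in one component forever. Almost surely, infinitely many $v$ have $\eta_0(v)\in C$ and $\eta_0(v+1)\in C'$. These pairs stay at distance at least $\tau>\theta$.

### 5.3. No consensus for $\theta<R$

Choose $y\in\operatorname{supp}\nu$ and $\delta>0$ with $\rho(y,m)>\theta+\delta$. The closed convex set $K=\{x:\rho(y,x)\le\theta+\delta\}$ does not contain $m$. So there is an affine function $\varphi:\mathbb R^k\to\mathbb R$ with $\varphi(m)<0$ and $\varphi>0$ on $K$. Put $\xi_t(v)=\varphi(\eta_t(v))$. Since $\varphi$ is affine, $\xi_t=L_t\xi_0$.

The random walk $W_n=\xi_0(0,n]$, $n\ge 0$, tends to $-\infty$ and so attains its maximum. Hence, for some fixed $j$, the event $\{W_{j+n}-W_j\le0\text{ for all }n\ge0\}$ has positive probability. By stationarity of the increments, this also holds for $j=0$. By symmetry and independence, the following event has positive probability:
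$$\rho(\eta_0(0),y)<\delta,\qquad \xi_0(0,b]\le0\ \text{ for all }b\ge0,\qquad \xi_0(a,-1]\le0\ \text{ for all }a\le-1.$$

Suppose it occurs. By (2), both families of inequalities are preserved by every step at an edge not containing $0$. So, as long as no step has involved site $0$, we have $\xi_t(\pm1)\le0$. Then $\eta_t(\pm1)\notin K$, and
$$\rho(\eta_t(0),\eta_t(\pm1))\ge\rho(y,\eta_t(\pm1))-\rho(y,\eta_0(0))>\theta.$$
There can thus be no first step involving $0$, and this inequality holds for all $t$. By ergodicity, almost surely infinitely many sites are isolated in this way. Together with Section 5.2, this proves part 2. $\blacksquare$

## 6. The other two theorems of [8]

Theorems 3.1 and 4.1 of [8] follow from the same arguments.

*If $m\in\operatorname{supp}\nu$, the critical value is $R$.* For $\tau>R$, (5) shows that $m\in D_\tau$ and that every point of $D_\tau$ is at distance at most $R<\tau$ from $m$. By Lemma 3, $D_\tau$ is connected. Hence $h\le R$.

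*An unbounded coordinate prevents consensus.* Drop (A2) and (A3). Suppose that the $i$-th coordinate $X$ of $\eta_0(0)$ is unbounded and has a mean in $[-\infty,\infty]$. Suppose also that, for some $s$, $|x_i-y_i|>s$ implies $\rho(x,y)>\theta$. The sensitivity condition of [8] provides such an $s$ for every $\theta$.

If the mean is finite, choose the sign of the coordinate so that $X$ is unbounded above. If it is infinite, choose the sign so that $\mathbb EX=-\infty$. In both cases some real $c>\mathbb EX$ satisfies $\mathbb P(X>c+s)>0$. The argument of Section 5.3 now applies with $\varphi(x)=x_i-c$, and with the condition $X>c+s$ at site $0$.
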